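\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremnn}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Hr}{H_{\mathrm{rat}}}

\title{Cohomology of classical algebraic groups\\ from the stabilizer of a line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\sloppy

\begin{abstract}
We give an elementary proof of Touz\'e's theorem identifying the rational
cohomology of classical algebraic groups, in a stable range, with extension
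groups of strict polynomial functors. The original proof rests on good
filtrations and on the characteristic-free first fundamental theorem of
invariant theory. Ours needs neither. One Koszul complex, restricted to the
stabilizer of a line, gives both the invariants and the vanishing of higher
cohomology. The argument treats general linear, symplectic and orthogonal
groups together, directly over a commutative ring. Its geometric input is the
cohomology of line bundles on projective space.
\end{abstract}

\tableofcontents

\section{Introduction}

Strict polynomial functors were introduced by Friedlander and Suslin as a tool
for computing the rational cohomology of $GL_n$, and many calculations now
depend on the comparison between the two theories \cite[Cor 3.13]{FS},
\cite[Thm 1.5]{FF}. Touz\'e \cite{Touze} extended this comparison to
symplectic and orthogonal groups, and to finite products of classical groups,
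over any commutative ring. Djament and Vespa \cite{DV} had obtained results of
the same shape for finite groups. Our aim is to give a simpler proof of
Touz\'e's theorem, with the same hypotheses and the same range.

The proof in \cite{Touze} is the only one we know for symplectic and
orthogonal groups. It reduces the problem to injective functors. The
corresponding representations are spaces of polynomial functions of several
vectors, and two substantial theories are then applied to them. Their higher
cohomology vanishes because they have good filtrations \cite[4.9]{AJ}; this
relies on Kempf's vanishing theorem, and it is carried from fields to rings by
a finiteness theorem over $\mathbb{Z}$. Their invariants are generated by
contractions, by the theorems of De Concini and Procesi \cite{DCP}. A separate
functor computation gives injectivity in degree zero. We keep the reduction to
injectives, and we replace all of these further ingredients by an induction on
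the number of vectors.

We now describe the results and the method.

\subsubsection*{The comparison theorem}

A finite product $G_n$ of classical groups comes with a category $\PP_G$ of
strict polynomial functors, an evaluation $F\mapsto F_n$ from $\PP_G$ to
$G_n$-modules, and a quadratic functor $F_G$. For $G_n=Sp_n$, these are the
category of \cite{FS}, evaluation on $(\kk^{2n})^\vee$, and $\Lambda^2$. The
general definitions are in section \ref{sec-4}, where we prove the following
result, which is \cite[Thm 4.5]{Touze}.

\begin{theoremnn}[\ref{thm-main}]
Over a commutative ring $\kk$, consider a finite product $G_n$ of groups taken
among $GL_n$, $Sp_n$ and $O_{n,n}$, with $n\ge 1$. There are graded maps
$$\phi_{F}:\Ext^*_{\PP_G}(\Gamma^\star(F_G),F)\to \Hr^*(G_n,F_n)\;,$$
natural in $F\in\PP_G$, such that
$\phi_{F\otimes F'}(x\cup y)=\phi_F(x)\cup\phi_{F'}(y)$. If $G_n$ has no
orthogonal factor, or if $2$ is invertible in $\kk$, then $\phi_F$ is bijective
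for every $F$ of degree at most $2n$.
\end{theoremnn}

\subsubsection*{Polynomial functions of several vectors}

The comparison theorem follows formally from the next statement, which we prove
in section \ref{sec-3}.

\begin{theoremnn}[\ref{thm-vectors}]
Let $G$ be $GL_n$, $Sp_n$ or $O_{n,n}$, with $2$ invertible in the last case.
Let $W$ be a finite sum of standard modules, and let $\Theta(W)$ be the
polynomial algebra with one variable of degree two for each contraction on $W$.
For $d\le 2n$, the map $\Theta(W)_d\to\Hr^0(G,\kk[W]_d)$ is bijective and
$\Hr^{>0}(G,\kk[W]_d)=0$.
\end{theoremnn}

\noindent
To prove it, we single out one vector $v$ and form the Koszul complex of the
contractions which involve $v$. In degrees at most $2n$, the cohomology with
coefficients in this complex does not change if we confine $v$ to a fixed
(isotropic) line $\ell$ and replace $G$ by the stabilizer $P$ of $\ell$. The
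contractions then become coordinates, and the complex just says that the other
vectors are orthogonal to $\ell$. In positive degree in $v$, what remains has
only positive weights for a certain one-parameter subgroup, and $P$ has no
cohomology with such coefficients. Thus adding a vector changes the cohomology
only by adjoining the new contractions.

\subsubsection*{Sources of the method}

The statement of theorem \ref{thm-vectors} is known: it follows from \cite{AJ}
and \cite{DCP}, which also cover the degrees above $2n$. Our contribution is
its proof. The construction of $\phi$ and the reduction to injectives are
Touz\'e's. Linearizing equations over a homogeneous space, and then using a
Koszul complex, is the method of Kempf \cite{Kempf} and Weyman
\cite[Chap 5]{Weyman}. Sam, Snowden and Weyman \cite{SSW} studied the Koszul
complex of all the contractions in characteristic zero, using Bott's theorem.
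Computing on a parabolic subgroup and inspecting weights goes back to Cline,
Parshall, Scott and van der Kallen \cite{CPSVdK}; see also
\cite[II.4]{Jantzen}. Hashimoto \cite{Hashimoto} gave a different geometric
proof of the theorems of \cite{DCP} for $GL_n$ and $Sp_n$, starting from the
Cohen--Macaulay property of determinantal and Pfaffian rings.

\section{Background on functors and group cohomology}\label{sec-2}

\subsection{Notations}

The ground ring $\kk$ is any commutative ring. We write $\V_\k$ for the category
of finitely generated projective $\kk$-modules and $W^\vee$ for the dual of
$W\in\V_\kk$. The algebra of polynomial functions on $W$ is
$\kk[W]=S^*(W^\vee)$, and $\kk[W]_d$ is its part of degree $d$, which is zero
for $d<0$. The module $\kk[W]_d$ is dual to the divided power $\Gamma^d(W)$, a
polynomial $\xi$ taking the value $\xi(w)$ on $w^{\otimes d}$. Formulas
involving points are meant over all commutative $\kk$-algebras.

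The groups $Sp_n$ and $O_{n,n}$ are the smooth subgroup schemes of $GL_{2n}$
which fix, respectively,
$$\omega=\textstyle\sum_{i=1}^n e_i^\vee\wedge e_{n+i}^\vee\qquad\text{and}
\qquad q=\sum_{i=1}^n e_i^\vee e_{n+i}^\vee\;.$$

\subsection{Strict polynomial functors}\label{subsec-functors}

Let $\A$ be a finite product of copies of $\V_\kk$ and $\V_\kk^\op$, and let
$\PP_\A$ be the category of strict polynomial functors $\A\to\V_\kk$ of finite
degree \cite[\S 2]{FS}, \cite[\S 2]{SFB}. Degree always means total degree. A
short sequence in $\PP_\A$ is admissible if all its evaluations are exact, and
hence $\kk$-split. Extension groups refer to this exact structure. The category
is the direct sum of its homogeneous parts.

For $X\in\A$, put $I^d_X(Y)=\kk[\Hom_\A(Y,X)]_d$. If $F$ is homogeneous of
degree $d$, the Yoneda lemma gives an isomorphism
\begin{equation}\label{eq-yoneda}
F(X)^\vee\simeq\Hom_{\PP_\A}(F,I^d_X)\;,
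\end{equation}
under which $\xi$ sends $f\in F(Y)$ to the polynomial $u\mapsto\xi(F(u)f)$. In
particular $I^d_X$ is injective. We include a proof of the standard fact that
these injectives suffice.

\begin{lemma}\label{lm-injectives}
Let $X=(\kk^d,\dots,\kk^d)$. Every homogeneous functor $F$ of degree $d$ has an
admissible embedding into a finite sum of copies of $I^d_X$.
\end{lemma}
\begin{proof}
Define $F\to F(X)\otimes I^d_X$ by $f\mapsto(u\mapsto F(u)f)$. Since $F(X)$ is
projective, it is enough to find a $\kk$-linear retraction at each object $Y$.
Passing to retracts, we may take $Y$ to be a tuple of free modules. On diagonal
endomorphisms $z$ of $Y$ we have $F(z)=\sum_{|\mu|=d}z^\mu p_\mu$, where the
$p_\mu$ are orthogonal idempotents with sum $\Id$. Each monomial $z^\mu$
involves at most $d$ coordinates. So the projection of $Y$ onto these
coordinates factors as $i_\mu u_\mu$ with $u_\mu:Y\to X$, and
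$p_\mu F(i_\mu u_\mu)=p_\mu$. Hence
$\Phi\mapsto\sum_\mu p_\mu F(i_\mu)\Phi(u_\mu)$ is a retraction.
\end{proof}

\subsection{Rational cohomology}

Let $G$ be a flat affine group scheme over $\kk$. We use the following general
facts.
\begin{description}
\item[(H1)] The Hochschild complex $C^i(G,M)=M\otimes\kk[G]^{\otimes i}$
computes $\Hr^*(G,M)$. The group $\Gm$ has no higher cohomology. For a product
there is a spectral sequence
$\Hr^i(G,\Hr^j(G',M))\Rightarrow\Hr^{i+j}(G\times G',M)$.
See \cite[I.4.3, I.4.16, I.6.6]{Jantzen}.
\item[(H2)] Let $P\subset G$ be a flat subgroup such that $G/P$ is a scheme.
Let $N$ be a $P$-module, with associated equivariant sheaf $\mathcal{L}(N)$,
and let $M$ be a $\kk$-flat $G$-module. There is a spectral sequence
$$\Hr^i\big(G,H^j(G/P,\mathcal{L}(N))\otimes M\big)\Rightarrow
\Hr^{i+j}(P,N\otimes M)\;.$$
Its edge map is given by restricting to $P$ and evaluating sections at the base
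point. See \cite[I.4.5, I.4.8, I.5.12]{Jantzen}.
\item[(H3)] Let $\mathbb{P}(V)$ be the space of lines in a free module $V$ of
rank $r\ge 1$. For $m>-r$, the cohomology of $\OO(m)$ is $\kk[V]_m$, placed in
degree $0$. The cohomology of $\OO(-r)$ is $\Lambda^rV$, placed in degree
$r-1$. These identifications are $GL(V)$-equivariant. See
\cite[2.1.12]{EGA}.
\end{description}
For a bounded complex $K$ of $G$-modules, $\Hr^*(G,K)$ denotes the cohomology
of the total complex of $C^\bullet(G,K)$. Since $C^\bullet(G,-)$ is exact, a
quasi-isomorphism induces an isomorphism on these groups. So does a map which
induces an isomorphism on the cohomology of each term.

A homomorphism $\gamma:\Gm\to G$ makes $\Gm$ act on $M$, and on $\kk[G]$ by
conjugation. The complex $C^\bullet(G,M)$ therefore splits according to
weights. The next lemma expresses the triviality of inner automorphisms on
cohomology.

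\begin{lemma}\label{lm-weightzero}
The weight zero part of $C^\bullet(G,M)$ computes $\Hr^*(G,M)$.
\end{lemma}
\begin{proof}
The cohomology of the part of weight $w$ is a $\delta$-functor of $M$. It is a
summand of $\Hr^*(G,M)$, so it vanishes in positive degrees on injectives. For
$w\neq0$ it also vanishes in degree zero, because $\gamma$ fixes $M^G$. By
dimension shifting it then vanishes identically.
\end{proof}

\subsection{Cup products}

Let $E$ be a graded coalgebra in $\PP_\A$. Tensoring extensions and pulling
back along the comultiplication $\Delta$ defines the cup product
$$\Ext^*_{\PP_\A}(E,F)\otimes\Ext^*_{\PP_\A}(E,F')\to
\Ext^*_{\PP_\A}(E,F\otimes F')\;.$$
The usual formula on Hochschild cochains defines the cup product
$\Hr^*(G,M)\otimes\Hr^*(G,M')\to\Hr^*(G,M\otimes M')$. In degree zero these
products are $(f\otimes f')\circ\Delta$ and $m\otimes m'$. With the customary
sign conventions, both satisfy
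\begin{equation}\label{eq-leibniz}
\partial x\cup y=\partial(x\cup y)\;,\qquad
x\cup\partial y=(-1)^{|x|}\partial(x\cup y)\;.
\end{equation}
Here $\partial$ is the connecting map of an admissible (respectively
$\kk$-split) short exact sequence, or of its tensor product with the other
coefficient.

\section{Cohomology of polynomial functions via Koszul complexes}\label{sec-3}

In this section $G=G_n$ is one of the groups $GL_n$, $Sp_n$, $O_{n,n}$, with
$n\ge1$. In the orthogonal case we suppose that $2$ is invertible in $\kk$.

The \emph{standard modules} are $\kk^n$ and its dual for $GL_n$, and
$\kk^{2n}$ for the other two groups. We write $\langle-,-\rangle$ for the
pairing between $\kk^n$ and its dual, for $\omega$, or for the form
$q(v+w)-q(v)-q(w)$, according to the case. Let $W=V_1\oplus\dots\oplus V_r$ be
a sum of standard modules. The \emph{contractions} on $W$ are the functions
$\langle v_i,v_j\rangle$, for all $i<j$ such that the pairing is defined,
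together with the $q(v_i)$ in the orthogonal case. Let $\Theta(W)$ be the
polynomial algebra with one variable of degree two for each contraction.
Substitution gives a graded map $\Theta(W)\to\kk[W]^G$.

We compute $\Hr^*(G,\kk[W]_d)$ for $d\le 2n$ in four steps.
\begin{description}
\item[Step 1:] The stabilizer $P$ of a line has no cohomology with coefficients
in a module of positive weights.
\item[Step 2:] In the range that we need, cohomology can be computed on $P$.
\item[Step 3:] By steps 1 and 2, the Koszul complex of the contractions
involving a vector $v$ has no cohomology in positive degree in $v$.
\item[Step 4:] We conclude by induction on the number of vectors.
\end{description}

\subsection{The stabilizer of a line}

Fix a standard module $V$. In the linear case we identify $G$ with $GL(V)$, so
that the discussion applies to both standard modules. Let $e$ be the first
basis vector of $V$, let $\ell=\kk e$, and let $P\subset G$ be the stabilizer
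of $\ell$. We write $\chi^m$, for $m\in\mathbb{Z}$, for the tensor powers of
the $P$-module $\chi=\ell^\vee$. Splitting the basis, we decompose $V$ and
define $\gamma:\Gm\to P$ as follows:
$$\begin{array}{lll}
V=\kk e\oplus V_0\;, & \gamma(z)=(z^{-1},\Id) & \text{for }GL_n\;,\\[2pt]
V=\kk e\oplus V_0\oplus\kk e'\;, & \gamma(z)=(z^{-1},\Id,z) &
\text{for }Sp_n\text{ and }O_{n,n}\;.
\end{array}$$
Here $e'=e_{n+1}$, so that $\langle e,e'\rangle=1$. The elements of $P$ are
block upper triangular, since they also preserve $\ell^\perp$ in the second
case. The block diagonal ones form the subgroup $L=\gamma(\Gm)\times G_{n-1}$.
Unless otherwise stated, weights refer to $\gamma$. Thus $\chi$ has weight $1$.

Put $A=\kk[V]/(q)$ in the orthogonal case and $A=\kk[V]$ otherwise. Then
$Z=\mathrm{Proj}\,A$ is a quadric in $\mathbb{P}(V)$, or $\mathbb{P}(V)$ itself.
We claim that $Z=G/P$. Consider the chart of $Z$ formed by the lines $\kk v$,
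where $v$ has first coordinate $1$. On this chart, the orbit map
$g\mapsto g\ell$ has the section $g_v$ defined by $g_ve=v$ and, for
$w\in V_0$, by
$$g_vw=w\quad\text{for }GL_n\;,\qquad
g_vw=w-\langle v,w\rangle e'\;,\ \ g_ve'=e'\quad\text{otherwise.}$$
The translates of this chart by the signed permutation matrices in $G$ cover
$Z$. So $G\to Z$ is a Zariski locally trivial $P$-bundle, as claimed. The chart
is an affine space and $G$ is flat, so $P$ is flat. The fibre of $\OO(-1)$ at
the base point is $\ell$, so $\mathcal{L}(\chi^m)=\OO_Z(m)$.

\medskip

{\bf Step 1: positive weights.}

\begin{lemma}\label{lm-positive}
Let $M$ be a $P$-module whose weights are all nonnegative, and let $M_0$ be its
part of weight zero. Then $\Hr^*(P,M)\simeq\Hr^*(L,M_0)$. In particular
$\Hr^*(P,M)=0$ if all the weights are positive.
\end{lemma}
\begin{proof}
The algebra $\kk[P]$ is generated by $\det^{-1}$ and the entries of the
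diagonal blocks, which have weight zero, and by the entries above these blocks,
which have positive weight. The latter generate the ideal of $L$. So $\kk[P]$
has nonnegative weights, and restriction identifies its weight zero part with
$\kk[L]$. The weight zero part of $C^\bullet(P,M)$ is therefore
$C^\bullet(L,M_0)$, and lemma \ref{lm-weightzero} applies.
\end{proof}

{\bf Step 2: passing from $G$ to $P$.}
Restricting functions to $\ell$ gives $P$-linear maps $A_m\to\chi^m$, where
$A_m=0$ for $m<0$. For each $G$-module $M$ they induce maps
$$\rho_{m,M}:\Hr^*(G,A_m\otimes M)\to\Hr^*(P,\chi^m\otimes M)\;.$$
Set $c=n$ for $GL_n$, $c=2n$ for $Sp_n$, and $c=2n-2$ for $O_{n,n}$.

\begin{lemma}\label{lm-restriction}
\begin{enumerate}
\item[(a)] If $m>-c$ and $M$ is $\kk$-free, then $\rho_{m,M}$ is bijective.
\item[(b)] If $G=O_{n,n}$ and $n\ge2$, then
$\Hr^*(P,\chi^{-c})\simeq\Hr^{*-c}(G,\det)$.
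\end{enumerate}
\end{lemma}
\begin{proof}
For $m>-c$, the cohomology of $\OO_Z(m)$ is $A_m$, placed in degree zero. For
$Z=\mathbb{P}(V)$ this is (H3). For the quadric it follows from (H3) and the
equivariant exact sequence
$$0\to\OO_{\mathbb{P}(V)}(m-2)\xrightarrow{\;q\;}\OO_{\mathbb{P}(V)}(m)\to
\OO_Z(m)\to0\;.$$
Take now $m=-c$ in this sequence, with $n\ge2$. The middle term has no
cohomology, so the cohomology of $\OO_Z(-c)$ is $\Lambda^{2n}V=\det$, placed in
degree $c$. In both situations the spectral sequence (H2) has a single row, and
it gives the assertion.
\end{proof}

\begin{lemma}\label{lm-constant}
We have $\Hr^*(G,\kk)=\kk$, placed in degree zero. In the orthogonal case we
also have $\Hr^*(G,\det)=0$.
\end{lemma}
\begin{proof}
Let $M$ be one of these coefficient modules; it has weight zero. If $c>0$, then
lemma \ref{lm-restriction}(a) with $m=0$, lemma \ref{lm-positive} and (H1) give
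$$\Hr^*(G_n,M)\simeq\Hr^*(P,M)\simeq\Hr^*(L,M)\simeq\Hr^*(G_{n-1},M)\;.$$
Iterating, we reach the trivial group or $O_{1,1}=\Gm\rtimes\mathbb{Z}/2$. As
$2$ is invertible, the latter has no higher cohomology. It has no invariants in
$\det$, on which the generator of $\mathbb{Z}/2$ acts by $-1$.
\end{proof}

\begin{lemma}[Completion of Step 2]\label{lm-range}
Let $W'$ be a sum of standard modules and let $M=\kk[W']_b$, with $b\ge0$. If
$b-m\le 2n-2$, then $\rho_{m,M}$ is bijective.
\end{lemma}
\begin{proof}
By lemma \ref{lm-restriction}(a), we may suppose that $m\le-c$. Since
$m\ge b+2-2n$, this excludes $Sp_n$.

For $GL_n$ we have $A_m=0$, $-m\ge n$ and $b\le n-2$. The scalar matrices form
a central $\Gm$ in $P$, which acts on $\chi^m\otimes M$ with weights at least
$-m-b>0$. So $\Hr^*(P,\chi^m\otimes M)=0$ by lemma \ref{lm-weightzero}.

For $O_{n,n}$ we must have $m=-c$ and $M=\kk$. If $n\ge2$, then $A_m=0$, and
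the target of $\rho_{m,M}$ vanishes by lemmas \ref{lm-restriction}(b) and
\ref{lm-constant}. If $n=1$, then $m=0$ and $P=\Gm$, and $\rho_{m,M}$ is the
identity of $\kk$ by lemma \ref{lm-constant}.
\end{proof}

\subsection{Adding one vector}

Let $W=V\oplus W'$ be a sum of standard modules, and let $v$ denote the
variable in $V$. Put $B=\kk[W']$, so that $\kk[W]=\kk[V]\otimes B$. Let
$\mathbf{f}$ be the list of the contractions which involve $v$. It consists of
the functions $t_i=\langle v,w_i\rangle$ for $1\le i\le s$, where
$w_1,\dots,w_s$ are the variables of $W'$ that can be paired with $v$, and of
$q(v)$ in the orthogonal case.

The Koszul complex $K(\mathbf{f};\kk[W])$ is a complex of $G$-modules. We grade
it by the degree $a$ in $v$ and by the total degree $d$, giving each exterior
generator the degrees of the corresponding contraction. Its part with $a=0$ is
$B$.

\medskip

{\bf Step 3: the Koszul complex.}

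\begin{lemma}[key lemma]\label{lm-key}
For $d\le2n$, the inclusion $B_d\to K(\mathbf{f};\kk[W])_d$ induces an
isomorphism on $\Hr^*(G,-)$.
\end{lemma}
\begin{proof}
We must show that the parts of bidegree $(a,d)$ with $a\ge1$ have no
cohomology. Since $q(v)$ is a nonzerodivisor, we may replace
$K(\mathbf{f};\kk[W])$ by the quasi-isomorphic complex
$$K=K(t_1,\dots,t_s;A\otimes B)\;.$$
The substitution $v=xe$ defines a $P$-equivariant ring homomorphism
$$A\otimes B\to B[x,x^{-1}]=
\textstyle\bigoplus_{m\in\mathbb{Z}}\chi^m\otimes B\;.$$
It sends $t_i$ to $xy_i$, where $y_i=\langle e,w_i\rangle$. We obtain a map of
bigraded complexes
$$K\to K'=K(xy_1,\dots,xy_s;B[x,x^{-1}])\;.$$
In bidegree $(a,d)$ and homological degree $j$, this map is a sum of
$\binom{s}{j}$ copies of $A_m\otimes B_b\to\chi^m\otimes B_b$, with $m=a-j$ and
$b=d-a-j$. As
$$b-m=d-2a\le2n-2\;,$$
lemma \ref{lm-range} applies to every nonzero term. Hence
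$\Hr^*(G,K_{a,d})\simeq\Hr^*(P,K'_{a,d})$.

Now $x$ is a unit, and the $y_i$ are, up to sign, distinct coordinates on $W'$.
So $K'$ is a resolution of $\kk[W''][x,x^{-1}]$, where $W''\subset W'$ is
defined by $y_1=\dots=y_s=0$. Therefore
$$\Hr^*(G,K_{a,d})\simeq\Hr^*(P,\chi^a\otimes\kk[W'']_{d-a})\;.$$
The $y_i$ are exactly the coordinates along the basis vectors of $W'$ of
positive weight. (These vectors are the copies of $e'$, or the copies of
$e^\vee\in V^\vee$ in the linear case.) Thus $W''$ has weights $\le0$, and
$\kk[W'']$ has weights $\ge0$. Since $a\ge1$, all the weights of
$\chi^a\otimes\kk[W'']$ are positive, and its cohomology vanishes by lemma
\ref{lm-positive}.
\end{proof}

\begin{example}
Take $G=Sp_n$, $W=V\oplus V$ and $(a,d)=(1,2)$. Then $K_{a,d}$ is
$\kk\xrightarrow{\omega}V^\vee\otimes V^\vee$, and $K'_{a,d}$ is
$\kk\to\chi\otimes V^\vee$. The second map is injective, and its cokernel
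$\chi\otimes(\ell^\perp)^\vee$ has weights in $\{1,2\}$. So
$\Hr^*(G,V^\vee\otimes V^\vee)=\kk\,\omega$.
\end{example}

{\bf Step 4: the induction.}

\begin{theorem}\label{thm-vectors}
Let $W$ be a finite sum of standard modules and let $d\le2n$. Then
$\Theta(W)_d\to\Hr^0(G,\kk[W]_d)$ is bijective, and $\Hr^i(G,\kk[W]_d)=0$ for
$i>0$.
\end{theorem}
\begin{proof}
We use induction on the number of summands. The case $W=0$ is lemma
\ref{lm-constant}. Let $W=V\oplus W'$ as above. Take a list $\mathbf{T}$ of
$G$-invariant indeterminates of degree two, one for each member of
$\mathbf{f}$, and let $\psi:B[\mathbf{T}]\to\kk[W]$ be the substitution
$\mathbf{T}\mapsto\mathbf{f}$. Consider the maps
$$B_d\longrightarrow K(\mathbf{T};B[\mathbf{T}])_d
\xrightarrow{\;K(\psi)\;}K(\mathbf{f};\kk[W])_d\;.$$
The first is a quasi-isomorphism, and the composite is the map of lemma
\ref{lm-key}. So $K(\psi)$ induces an isomorphism on $\Hr^*(G,-)$ for
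$d\le 2n$. In homological degree zero $K(\psi)$ is $\psi_d$, and in homological
degree $j>0$ it is a sum of copies of $\psi_{d-2j}$. By the five lemma and
induction on $d$, the map $\psi_d$ induces an isomorphism on $\Hr^*(G,-)$ for
all $d\le2n$.

In degrees at most $2n$ we thus have
$\Hr^*(G,\kk[W])\simeq\Hr^*(G,B)[\mathbf{T}]$. By the induction hypothesis for
$W'$, the right hand side is $\Theta(W')[\mathbf{T}]=\Theta(W)$, placed in
cohomological degree zero.
\end{proof}

\section{Products of classical groups and functor cohomology}\label{sec-4}

We recall the setting of \cite[\S 4.2]{Touze}. Each classical group $G$ comes
with a category $\A$, a functor $F_G\in\PP_\A$ of degree two, an object
$Y\in\A$ on which $G$ acts, and an invariant $\sigma\in F_G(Y)$:
\begin{center}
\begin{tabular}{c|cccc}
$G$ & $\A$ & $F_G$ & $Y$ & $\sigma$\\
\hline
$GL_n$ & $\V_\kk^\op\times\V_\kk$ & $\Hom_\kk(-,-)$ & $(\kk^n,\kk^n)$ & $\Id$\\
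$Sp_n$ & $\V_\kk$ & $\Lambda^2$ & $(\kk^{2n})^\vee$ & $\omega$\\
$O_{n,n}$ & $\V_\kk$ & $S^2$ & $(\kk^{2n})^\vee$ & $q$
\end{tabular}
\end{center}
In the first row, $g$ acts on $Y$ by $(g^{-1},g)$. For a product
$G_n=G^1\times\dots\times G^N$ of such groups, we take $\A=\prod\A_i$,
$Y=(Y_i)$, $\sigma=(\sigma_i)$ and
$F_G(X_1,\dots,X_N)=\bigoplus F_{G^i}(X_i)$. We write $\PP_G=\PP_\A$, and $F_n$
for the $G_n$-module $F(Y)$. Finally, $\Ext^*_{\PP_G}(\Gamma^\star(F_G),F)$
stands for $\bigoplus_j\Ext^*_{\PP_G}(\Gamma^j(F_G),F)$. Its cup product comes
from the usual comultiplication of the divided powers.

\medskip

{\bf Step 1: the comparison map.}
Evaluate an extension of $\Gamma^j(F_G)$ by $F$ on $Y$, and pull it back along
the equivariant map $\kk\to\Gamma^j(F_G(Y))$, $1\mapsto\sigma^{\otimes j}$.
This defines the map of \cite{Touze},
$$\phi_F:\Ext^*_{\PP_G}(\Gamma^\star(F_G),F)\to\Hr^*(G_n,F_n)\;.$$
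Since evaluation is exact, $\phi$ is a morphism of $\delta$-functors.

\begin{lemma}\label{lm-cup}
For all $F,F'\in\PP_G$ we have
$\phi_{F\otimes F'}(x\cup y)=\phi_F(x)\cup\phi_{F'}(y)$.
\end{lemma}
\begin{proof}
We use induction on $|x|+|y|$. In degree zero, the formula holds because the
$(i,j)$ component of $\Delta(\sigma^{\otimes(i+j)})$ is
$\sigma^{\otimes i}\otimes\sigma^{\otimes j}$. If $|x|>0$, an admissible
embedding of $F$ into an injective lets us write $x=\partial x'$. Then
\eqref{eq-leibniz} gives
$$\phi(x\cup y)=\partial\phi(x'\cup y)=\partial(\phi x'\cup\phi y)
=\phi x\cup\phi y\;.$$
If $|y|>0$ we argue likewise with $F'$; the sign $(-1)^{|x|}$ then occurs twice.
\end{proof}

{\bf Step 2: the injectives.}

\begin{lemma}\label{lm-oninjectives}
Suppose that $G_n$ has no orthogonal factor, or that $2$ is invertible in
$\kk$. If $X\in\A$ is a tuple of free modules and $d\le2n$, then
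$\phi_{I^d_X}$ is bijective in every cohomological degree.
\end{lemma}
\begin{proof}
We have $(I^d_X)_n=\kk[W]_d$, where $W=\Hom_\A(Y,X)=\bigoplus W_i$ and $W_i$ is
a sum of standard modules of $G^i$. Consider the map
$$\mu:W\to F_G(X)\;,\qquad u\mapsto F_G(u)(\sigma)\;.$$
Its coordinates are the contractions on the $W_i$, each occurring once. Indeed,
on a linear factor $\mu$ sends a pair of matrices to their product. On a
symplectic or orthogonal factor it sends $(v_1,\dots,v_r)$ to
$$\sum_{a<b}\langle v_a,v_b\rangle\,\epsilon_a\wedge\epsilon_b\qquad\text{or}
\qquad\sum_a q(v_a)\,\epsilon_a^2+
\sum_{a<b}\langle v_a,v_b\rangle\,\epsilon_a\epsilon_b\;,$$
where $(\epsilon_a)$ is the basis of the corresponding entry of $X$. After
doubling its degrees, we may thus identify $\kk[F_G(X)]$ with
$\Theta=\bigotimes\Theta(W_i)$.

By \eqref{eq-yoneda}, the source of $\phi_{I^d_X}$ is $\Theta_d$, placed in
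cohomological degree zero. For $d=2j$ it is
$\Gamma^j(F_G(X))^\vee=\kk[F_G(X)]_j$, and for odd $d$ it is zero. The map
$\phi$ sends $\xi\in\kk[F_G(X)]_j$ to the polynomial
$u\mapsto\xi(\mu(u)^{\otimes j})$, that is, to $\xi\circ\mu$. So it is the
substitution map $\Theta_d\to\kk[W]_d^{G_n}$.

Finally, $\kk[W]_d$ is the sum of the modules $\bigotimes\kk[W_i]_{d_i}$ with
$\sum d_i=d$. By theorem \ref{thm-vectors}, each $\kk[W_i]_{d_i}$ has no higher
$G^i$-cohomology, and its invariants are $\Theta(W_i)_{d_i}$. All these modules
are $\kk$-free, so tensoring with them commutes with taking cohomology. The
spectral sequence of (H1), applied to one factor at a time, shows that
$\Hr^*(G_n,\kk[W]_d)$ is $\Theta_d$, placed in degree zero.
\end{proof}

{\bf Step 3: arbitrary functors.}

\begin{theorem}\label{thm-main}
Over a commutative ring $\kk$, consider a finite product $G_n$ of groups taken
among $GL_n$, $Sp_n$ and $O_{n,n}$, with $n\ge 1$. The graded maps
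$$\phi_{F}:\Ext^*_{\PP_G}(\Gamma^\star(F_G),F)\to \Hr^*(G_n,F_n)$$
are natural in $F\in\PP_G$ and preserve cup products. If $G_n$ has no
orthogonal factor, or if $2$ is invertible in $\kk$, then $\phi_F$ is bijective
for every $F$ of degree at most $2n$.
\end{theorem}
\begin{proof}
The first assertion was proved in step 1. For the second, we may take $F$
homogeneous of degree $d\le2n$. By lemma \ref{lm-injectives}, $F$ has an
admissible resolution $J^\bullet$ by finite sums of copies of an injective
$I^d_X$, with $X$ a tuple of free modules. By lemma \ref{lm-oninjectives},
$J^\bullet_n$ is a resolution of $F_n$ by $G_n$-modules without higher
cohomology, and
$$\phi^0:\Hom_{\PP_G}(\Gamma^\star(F_G),J^\bullet)\to(J^\bullet_n)^{G_n}$$
is an isomorphism of complexes. These two complexes compute the source and the
target of $\phi_F$. Since $\phi$ is a morphism of $\delta$-functors, the
isomorphism induced on their cohomology is $\phi_F$.
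\end{proof}

\end{document}
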